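\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}
\newcommand\bU{\mathbf{U}}
\newcommand\eps{\varepsilon}
\newcommand\saxh{\mathcal{H}(G)}

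\title{The diameter of the Saxl hypergraph of an affine group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of the Saxl hypergraph of a finite permutation group are its bases of minimum size. The Common Neighbour Conjecture predicted that this hypergraph has diameter at most $2$ whenever the group is primitive. Rizzoli and Thomas recently found affine counterexamples at every base size, which leaves open how large the diameter can be. We show that for an affine primitive group of degree $p^d$ the diameter is bounded by a polynomial in $\log d$, uniformly in $p$ and in the base size. In particular, this covers all soluble primitive groups. We also prove that the conjecture holds for affine groups with sufficiently small point stabilisers.
\end{abstract}

\section{Introduction}

Let $G \le \Sym(\Omega)$ be a finite permutation group. A \textsl{base} for $G$ is a set of points fixed pointwise by the identity alone, and the smallest cardinality of a base is the \textsl{base size} $b(G)$. Much is now known about this number when $G$ is primitive. By the solution of Pyber's conjecture \cite{DHM,HLM}, for example, it is within a constant factor of $\log|G|/\log|\Omega|$. Far less is known about how the smallest bases are distributed in $\Omega$, which is the information recorded by the following objects.

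\begin{definition}
Suppose $b(G) \ge 2$. The {\rm Saxl hypergraph} $\saxh$ has vertex set $\Omega$, and its edges are the bases of size $b(G)$. The {\rm generalised Saxl graph} $\Sigma(G)$ joins two points when some edge of $\saxh$ contains both.
\end{definition}

For $b(G)=2$ both are the Saxl graph of Burness and Giudici \cite{BG}. The graph for larger base sizes is due to Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR}, and the hypergraph to Lee and Pisani \cite{LPi}. The two have the same distances, and so the same diameter. Their study has been driven by a conjecture made in \cite{BG} for $b(G)=2$ and in \cite{FHLR} in general.

\begin{conjecture}[Common Neighbour Conjecture]\label{cnj:cnc}
If $G$ is primitive and $b(G) \ge 2$, then every two vertices of $\Sigma(G)$ have a common neighbour.
\end{conjecture}

This has been confirmed for many families; see \cite{BG,BH,FHLR,LPo}. However, Rizzoli and Thomas \cite{RT} have now shown that it is false. They construct affine counterexamples of every base size, among them soluble groups whose Saxl graphs have diameter $3$, and they ask whether a primitive group of base size $2$ can have a Saxl graph of larger diameter.

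Their examples leave no general upper bound in sight. For an affine group of degree $p^d$, the only one we are aware of is the trivial estimate $\diam\saxh \le d$ (see \S\ref{sec:basic}). The general bounds for orbital graphs in \cite{MS,Sk} do not improve on it.

\subsection{A bound on the diameter}

Our main result replaces $d$ by a power of its logarithm.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $G$ is a primitive group of affine type and degree $p^d$ with $b(G) \ge 2$, then
\[ \diam \saxh = \diam \Sigma(G) \le C(\log_2 2d)^C. \]
\end{theorem}

Nothing is assumed about the prime $p$, the base size or the point stabiliser. Since soluble primitive groups are affine, we obtain the following.

\begin{corollary}
If $G \le \Sym(\Omega)$ is a soluble primitive group with $b(G) \ge 2$, then $\diam\saxh = O\big((\log\log|\Omega|)^C\big)$.
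\end{corollary}

Theorem~\ref{thm:main} does not answer the question of Rizzoli and Thomas. We do not know whether the diameter is bounded by a constant, and we do not treat groups with non-abelian socle.

\subsection{Small point stabilisers}

One half of the proof shows that an affine counterexample to Conjecture~\ref{cnj:cnc} must have a large point stabiliser.

\begin{theorem}\label{thm:small}
There is an absolute constant $c_0>0$ with the following property. Let $G = V{:}H$ be a primitive affine group with $V = \F_p^d$ and $H \ne 1$, and suppose that
\[ \log|H| \le \frac{c_0 \log|V|}{(\log_2 2d)^2}. \]
Then more than nine tenths of the vectors lie in regular $H$-orbits. Hence $b(G)=2$, and any ten vertices of $\Sigma(G)$ have a common neighbour.
\end{theorem}

\subsection{Method}

The diameter is the least $k$ such that every vector is a sum of $k$ elements of a certain set $R \subseteq V$, which is invariant under $H$ and under scalars. Very little can be said about which vectors lie in $R$, so we use only its size and its symmetry.

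Outside the range of Theorem~\ref{thm:small}, both $H$ and $R$ are large. We first show that short sums of elements of $R$ have almost full entropy. This rests on an inverse theorem of Freiman--Ruzsa type, proved by the entropy method of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}. The constants in \cite{GGMT2} grow with $p$, and we remove this dependence by using the scalars.

Almost full entropy is still far from covering every vector. To close the gap, we show that slightly longer sums take arbitrary values outside a small set of coordinates, and then use an element of $H$ to cancel the coordinates that we cannot control. This gives a large subspace, a few translates of which span $V$. Classical groups of large rank in characteristic $p$ need a separate argument.

Both theorems depend on the classification of finite simple groups through the results that we cite.

\subsection{Organisation}

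Notation and the structure of irreducible groups occupy \S\ref{sec:prelim}. Theorem~\ref{thm:small} is proved in \S\ref{sec:small}. The growth of invariant sets is the subject of \S\ref{sec:growth}, and \S\ref{sec:subspaces} gives two ways of finding subspaces in sumsets. These are combined in \S\ref{sec:main} to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V = \F_p^d$, the group $H \le \GL(V)$ is non-trivial and irreducible, and $G = V{:}H$. We put
\[ \Gamma = \F_p^\times H, \qquad \ell = \log_2 2d, \qquad \eps = \frac{\log|H|}{\log|V|}. \]
Logarithms are natural unless a base is shown, and all implied constants are absolute. For $B \subseteq V$, we write $kB$ for the set of sums of $k$ elements of $B$.

The \textsl{rank} of a linear transformation $g$ will mean $\rk g = \dim[V,g]$, the codimension of its fixed space. Rank is subadditive and invariant under conjugation and inversion, so $\rk[g,x] \le 2\rk g$.

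We use the following facts about a non-abelian finite simple group $T$. It is generated by two elements \cite{AG}, so that $|\Aut T| \le |T|^2$. Each of its elements is a commutator \cite{LOST}. Finally, by \cite[Theorem~1.1]{LS}, if $S \subseteq T$ is closed under conjugation and $|S| \ge 2$, then
\begin{equation}\label{eq:LS}
S^m = T \quad \text{for some } m = O(\log|T|/\log|S|).
\end{equation}

\subsection{Basic results}\label{sec:basic}

Let $R$ consist of $0$ and its neighbours in $\Sigma(G)$. Scalars centralise $H$, so $R$ is $\Gamma$-invariant. Since $G$ contains the translations, $\diam\Sigma(G)$ is the least $k$ with $kR = V$. By irreducibility $R$ contains a basis, and hence $dR=V$.

A real function $\Phi$ on a lattice is \textsl{submodular} if $\Phi(x \vee y) + \Phi(x \wedge y) \le \Phi(x) + \Phi(y)$ for all $x,y$. The next observation is standard.

\begin{lemma}\label{lem:submod}
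An $H$-invariant submodular function on the subspaces of $V$ attains its minimum at $0$ or at $V$. Likewise, a submodular function on the subsets of a finite set that is invariant under a transitive group attains its minimum at the empty set or at the whole set.
\end{lemma}
\begin{proof}
The join of two minimisers is a minimiser. The join of all minimisers is therefore an invariant minimiser.
\end{proof}

\begin{lemma}\label{lem:translates}
If $S \le V$ has dimension $\sigma d>0$, then $V$ is a sum of $O(\ell/\sigma)$ images of $S$ under $H$.
\end{lemma}
\begin{proof}
The function $\Phi(W) = \E_{h \in H} \dim(W+Sh) - (1-\sigma)\dim W$ is invariant and submodular, and $\Phi(0)=\Phi(V)=\sigma d$. Thus $\Phi(W) \ge \sigma d$ for every subspace $W$. This rearranges to $\E_h \codim(W+Sh) \le (1-\sigma)\codim W$, and we may choose the images greedily.
\end{proof}

\subsection{Irreducible groups}\label{sec:structure}

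The following lemma collects what we need from the usual structure theory of primitive linear groups.

\begin{lemma}\label{lem:prim}
Let $L \le \GL(W)$ be irreducible and primitive, where $W = \F_p^w$. Then $L$ has a normal subgroup $L^0$ such that:
\begin{enumerate}
\item the Fitting subgroup $F(L^0)$ is a central $p'$-subgroup of $L^0$, and its non-identity elements have rank $w$;
\item $\log|L:L^0| = O(\log^2 2w)$;
\item every element of $L \setminus L^0$ has rank at least $w/8$; and
\item $L$ has at most $\log_2 w$ components, each of which is normalised by $L^0$ and fixes no non-zero vector.
\end{enumerate}
\end{lemma}
\begin{proof}
By Clifford's theorem, $W$ is homogeneous for every normal subgroup of $L$. Let $A$ be a maximal abelian normal subgroup. It spans a field $\F$, so $K = C_L(A)$ has index at most $w$. Put $P = F(K)$, and let $L^0$ consist of the elements that centralise $P$ and normalise every component of $L$.

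Every abelian normal subgroup of $L$ inside $K$ lies in $A$, so $Z(P) = A$. If $P$ had class at least $3$, the penultimate non-trivial term of its lower central series would be abelian and non-central. Hence $P' \le A$. Since $A \le F(L^0) \le P \cap L^0 = A$, part (i) follows.

Because $W$ is homogeneous for the product of the components, no component fixes a non-zero vector. An absolutely irreducible constituent for this product is a tensor product with one non-trivial factor for each component. This gives (iv).

Coset representatives for $A$ in $P$ are eigenvectors, with distinct characters, for the conjugation action of $P$ on $\operatorname{End}_{\F}(W)$. Thus $|P/A| \le w^2$. The group $K$ induces at most $|\Aut(P/A)|\,|\operatorname{Hom}(P/A,A)| \le w^{4\log_2 w+2}$ automorphisms of $P$, which together with (iv) gives (ii).

Now let $g \notin L^0$. If $y=[g,x] \ne 1$ for some $x \in P$, then either $y$ or some $[y,x']$ with $x' \in P$ is a non-identity element of $A$. In this case $w \le 4\rk g$. Otherwise $g$ moves a component $E$. For $x,x' \in E$ we then have $[[x,g],x'] = [x^{-1},x']$, so every commutator in $E$ has rank at most $4\rk g$. Two commutators generate $E$, and $E$ fixes no non-zero vector, so $w \le 8\rk g$.
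\end{proof}

Fix a decomposition $V = V_1 \oplus \dots \oplus V_n$ whose summands are permuted by $H$, with $n$ as large as possible, and put $w = d/n$. The group $L_i$ induced on $V_i$ by its stabiliser is irreducible and primitive. Choose $L_1^0$ as in Lemma~\ref{lem:prim}, and transport it by $H$ to obtain $L_i^0 \trianglelefteq L_i$.

Let $N \trianglelefteq H$ consist of the elements that fix every $V_i$ and act on it as an element of $L_i^0$. Let $Z \le N$ consist of those acting on every $V_i$ as an element of $F(L_i^0)$. Then $Z$ is a central $p'$-subgroup of $N$. Denote the components of $N$ by $E_j$, put $T_j = E_j/Z(E_j)$, and let $Y_j$ be the sum of the $V_i$ on which $E_j$ acts non-trivially.

\begin{lemma}\label{lem:N}
Each $E_j$ is normal in $N$ and fixes no non-zero vector of $Y_j$. Each $V_i$ lies in at most $\log_2 w$ of the $Y_j$. Conjugation embeds $N/Z$ in $\prod_j \Aut T_j$.
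\end{lemma}
\begin{proof}
If $V_i \le Y_j$, then $E_j$ induces a subnormal quasisimple subgroup of $L_i$, that is, a component. Distinct $E_j$ commute, and so cannot induce the same component. The first two assertions now follow from Lemma~\ref{lem:prim}(iv). Next, $F(N)$ induces a nilpotent subnormal subgroup of each $L_i^0$, so $F(N) = Z$. An element of $N$ acting trivially on every $T_j$ therefore centralises the generalised Fitting subgroup of $N$, and so lies in $Z$.
\end{proof}

\subsection{Entropy}

We write $\Ent$ for Shannon entropy. The \textsl{Ruzsa distance} between random vectors $X$ and $Y$ in $V$, taken to be independent, is
\[ \dist(X,Y) = \Ent(X-Y) - \tfrac12\Ent(X) - \tfrac12\Ent(Y). \]
It is symmetric and non-negative, and it satisfies the triangle inequality. Moreover, $\dist(X,X)=0$ exactly when $X$ is uniform on a coset of a subspace. For independent $X_1,X_2,X_3$ we have
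\begin{equation}\label{eq:KV}
\Ent(X_1+X_2+X_3) + \Ent(X_2) \le \Ent(X_1+X_2) + \Ent(X_2+X_3).
\end{equation}
For these facts see \cite{Tao} and \cite[Appendix~A]{GGMT1}. The \textsl{deficiency} of $X$ is $\log|V| - \Ent(X)$.

\section{Small point stabilisers}\label{sec:small}

We prove Theorem~\ref{thm:small} by counting elements of small rank. The first lemma is Karger's contraction argument \cite{Ka}, which was adapted to codes in \cite{KPS}.

\begin{lemma}\label{lem:karger}
Let $K$ be a finite group in which each element $g$ is assigned a set $\supp g \subseteq \{1,\dots,n\}$, empty only for $g=1$. Suppose that each $K_J = \{g : \supp g \subseteq J\}$ is a subgroup, and that $J \mapsto |K_J|$ is invariant under a transitive group. Put $\rho = (\log_2|K|)/n$. Then at most $(2n)^{6\rho t}$ elements have support of size at most $t$.
\end{lemma}
\begin{proof}
The function $\rho|J| - \log_2|K_J|$ is submodular and vanishes at both ends of the lattice. By Lemma~\ref{lem:submod},
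\begin{equation}\label{eq:hered}
\log_2|K_J| \le \rho|J| \quad\text{for all } J.
\end{equation}
If $\rho t<1$, only the identity is counted. If $\rho \ge 1$, the count is at most $(n+1)^t2^{\rho t}$. We may thus assume $\rho<1\le\rho t$.

Let $f(r)$ be the largest number of elements with support of size at most $t$ in a subgroup $K_J$ of order at most $2^r$. For $r_0 = \lceil 2\rho t\rceil$ we have $f(r_0) \le 2^{3\rho t}$. Let $r>r_0$ be an integer, and suppose $2^{r-1} < |K_J| \le 2^r$. We may assume that $J$ is the union of the supports of the elements of $K_J$, so that $|K_{J\setminus\{i\}}| \le 2^{r-1}$ for every $i \in J$. Each counted element lies in at least $|J|-t$ of these subgroups, while $|J| > (r-1)/\rho \ge 2t$ by \eqref{eq:hered}. Hence
\[ f(r) \le f(r-1)\Big(1-\frac{\rho t}{r-1}\Big)^{-1} \le f(r-1)\,e^{2\rho t/(r-1)}. \]
Since $|K| \le 2^n$, the total is at most $2^{3\rho t}(en)^{2\rho t} \le (2n)^{6\rho t}$.
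\end{proof}

\begin{proposition}\label{prop:count}
For every $s \ge 0$, the number of elements of $H$ of rank at most $s$ is at most $p^{O(\eps\ell^2 s)}$.
\end{proposition}
\begin{proof}
Two elements of rank at most $s$ differ by an element of rank at most $2s$. It therefore suffices to prove the bound, in each of $H/N$, $N/Z$ and $Z$, for the number of cosets containing an element of rank at most $s$.

For $H/N$, let the support of $hN$ be the set of $i$ such that $h$ either moves $V_i$ or acts on it as an element outside $L_i^0$. A cycle of $h$ on $u \ge 2$ summands contributes at least $(u-1)w$ to its rank. By Lemma~\ref{lem:prim}(iii), it follows that $\rk h \ge w|\supp hN|/8$. Lemma~\ref{lem:karger} applies with $\rho \le \eps w\log_2 p$ and $t = 8s/w$, and gives the bound $p^{48\eps\ell s}$. The same argument handles $Z$, the support now being the set of $i$ for which the action on $V_i$ is non-trivial.

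It remains to consider $N/Z$. If $E_j$ has $m$ conjugates in $H$, then $m\dim Y_j \ge d$ and $|T_j|^m \le |H|$. Thus
\begin{equation}\label{eq:Tj}
\log|T_j| \le \eps \dim Y_j \log p.
\end{equation}
For an automorphism $\alpha$ of $T_j$ induced by $N$, let $s_j(\alpha)$ be the least rank on $Y_j$ of an element of $N$ inducing it. We claim that, for an absolute constant $C_1$ and all $u \ge 0$,
\begin{equation}\label{eq:autcount}
|\{\alpha : s_j(\alpha) \le u\}| \le p^{C_1\eps u}.
\end{equation}
Let $T_j = \langle x,y\rangle$, and let $S$ be the set of elements of $T_j$ having a preimage in $E_j$ of rank at most $2u$ on $Y_j$. If $s_j(\alpha) \le u$, then $[x,\alpha]$ and $[y,\alpha]$ lie in $S$, so there are at most $|S|^2$ such $\alpha$. If $|S| \ge 2$, then by \eqref{eq:LS} both $x$ and $y$ have preimages of rank $O(u\log|T_j|/\log|S|)$ on $Y_j$. These preimages generate $E_j$, so their ranks add up to at least $\dim Y_j$. With \eqref{eq:Tj} this gives $\log|S| = O(\eps u\log p)$, which proves the claim.

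List these automorphisms in order of increasing $s_j$. By \eqref{eq:autcount}, the $i$th satisfies $p^{C_1\eps s_j(\alpha)} \ge i$. Consequently
\[ \sum_\alpha p^{-C_1\eps(\ell+1)s_j(\alpha)} \le \sum_{i \ge 1} i^{-(\ell+1)} \le 1+\frac1d. \]
By Lemma~\ref{lem:N} there are at most $d$ components, and an element of $N$ of rank at most $s$ induces a tuple $(\alpha_j)$ with $\sum_j s_j(\alpha_j) \le \ell s$. Multiplying the last inequality over all $j$ shows that there are at most $e\,p^{C_1\eps(\ell+1)\ell s}$ such tuples. If there is more than one, then $p^{C_1\eps\ell s} \ge 2$ by \eqref{eq:autcount}, and the factor $e$ can be absorbed in the exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose $c_0$ so that the bound in Proposition~\ref{prop:count} is at most $p^{s/4}$ whenever $\eps\ell^2 \le c_0$. List the elements of $H$ as $1=h_1,h_2,\dots$ in order of increasing rank. Then $p^{\rk h_i} \ge i^4$, so the proportion of vectors fixed by some non-identity element is at most $\sum_{i\ge2} i^{-4} < 1/10$. Every vertex of $\Sigma(G)$ is thus adjacent to more than nine tenths of $V$.
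\end{proof}

\begin{remark}
The density statement needs a logarithmic factor in its hypothesis. Let $H = C_2 \wr C_d$ act monomially on $\F_p^d$, where $p$ is an odd prime of size about $\sqrt d$. Then $\eps = O(1/\ell)$. However, a vector in a regular orbit has no zero coordinate, so the proportion of such vectors tends to $0$.
\end{remark}

\section{Growth of invariant sets}\label{sec:growth}

The aim of this section is the following estimate, in which the constant is independent of $p$, $d$ and $H$.

\begin{proposition}\label{prop:growth}
There is an absolute constant $c>0$ such that, if $X$ and $X'$ are independent random vectors with the same $\Gamma$-invariant law, then
\[ \Ent(X+X') \ge \Ent(X) + c\min\{\Ent(X),\ \log|V|-\Ent(X)\}. \]
\end{proposition}

As in \cite{GGMT1}, we reduce the doubling constant by passing to sums and fibres, and use an argument of Balog--Szemer\'edi--Gowers type when this fails. The difference is that we apply the last step to random linear forms. To keep track of invariance under scalars, it is convenient to work with conditional laws.

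An \textsl{ensemble} is a random probability measure on $V$ that takes finitely many values and whose law is invariant under $\F_p^\times$. We write it as $\bX = (X \mid W)$, the conditional law of $X$ given $W$, and put $h(\bX) = \Ent(X \mid W)$. For ensembles $\bX$ and $\bY=(Y \mid W')$, taken to be independent, let $\dist(\bX,\bY)$ be the expected Ruzsa distance between the two measures. The triangle inequality still holds, and invariance under $-1$ gives
\[ \dist(\bX,\bY) = \Ent(X+Y \mid W,W') - \tfrac12h(\bX) - \tfrac12h(\bY). \]
Write $\kappa(\bX) = \dist(\bX,\bX)$.

Independent copies $(X_i,W_i)$ of $(X,W)$ give rise to two new ensembles,
\[ \bX^+ = (X_1+X_2 \mid W_1,W_2), \qquad \bX^- = (X_1 \mid X_1+X_2,W_1,W_2). \]
They satisfy $h(\bX^\pm) = h(\bX) \pm \kappa(\bX)$ and
\begin{equation}\label{eq:fibring}
\kappa(\bX^+) + \kappa(\bX^-) \le 2\kappa(\bX), \qquad \dist(\bX,\bX^\pm) \le \tfrac32\kappa(\bX).
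\end{equation}
Indeed, the first inequality is a rearrangement of
\[ \Ent(X_1+X_3,\,X_2+X_4) \ge \Ent(X_1+\dots+X_4) + \Ent(X_1+X_3 \mid X_1+X_2,\,X_3+X_4), \]
where everything is conditioned on the $W_i$. The second follows from \eqref{eq:KV} for $\bX^+$, and by dropping the condition $X_1+X_2$ for $\bX^-$.

\begin{lemma}\label{lem:descent}
For every ensemble $\bX$ there is an ensemble $\bY$ with
\[ \kappa(\bY) \le (1-3^{-11})\kappa(\bX), \qquad \dist(\bX,\bY) \le 200\,\kappa(\bX). \]
\end{lemma}
\begin{proof}
Write $\kappa = \kappa(\bX)$ and $h = h(\bX)$. Define $\bX_0 = \bX$ and $\bX_{i+1} = \bX_i^+$, and put $\kappa_i = \kappa(\bX_i)$ and $\delta_i = 3^{i-11}$.

Suppose that $\kappa_{i+1} > (1+\delta_{i+1})\kappa$ for some $0 \le i<11$, and take the least such $i$. By \eqref{eq:fibring},
\[ \kappa(\bX_i^-) \le 2(1+\delta_i)\kappa - (1+3\delta_i)\kappa = (1-\delta_i)\kappa, \qquad \dist(\bX,\bX_i^-) \le 33\kappa, \]
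so $\bY = \bX_i^-$ will do. We may therefore assume that $\kappa_i \le 2\kappa$ for all $i \le 11$. Put $t = 2^{11}$ and $\sigma = 22\kappa$. Then $h(\bX_{11}) \le h+\sigma$ and $h(\bX_{12}) \le h+2\sigma$.

Take $t$ independent copies $(X_i,W_i)$ and an independent uniformly random matrix $M \in \GL_t(p)$. Set $Z_j = \sum_i M_{ji}X_i$ and $\mathcal W = (M,W_1,\dots,W_t)$, and define
\[ g_r = \Ent(Z_r \mid Z_1,\dots,Z_{r-1},\mathcal W). \]
The law of $M$ is invariant under left multiplication. Hence entropies conditional on $\mathcal W$ are unchanged if we apply a fixed invertible linear substitution to $(Z_1,\dots,Z_t)$. In particular, $g_1 \ge g_2 \ge \dots \ge g_t$.

Now $\sum_r g_r = th$, and invariance under scalars gives $g_1 \le h(\bX_{11}) \le h+\sigma$. It follows that $g_{t/2} \ge h-\sigma$. There is thus some $r<t/2$ for which
\[ \eta = g_r - g_{r+1} \le 2\sigma/1023. \]
Put $g=g_r$, $P = Z_{r+1}$, $Q = Z_r$ and $Y = (Z_1,\dots,Z_{r-1},\mathcal W)$. Every non-trivial linear combination of $P$ and $Q$ has entropy $g$ conditional on $Y$, while $\Ent(P \mid Q,Y) = g-\eta \ge h-\sigma$.

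Let $P_1$ and $P_2$ be conditionally independent copies of $P$ given $(Q,Y)$, and let $F = P_1+\mu P_2$ with $\mu \in \F_p^\times$. For $b \in \{0,1\}$ we have $F = (P_1+bQ) + (\mu P_2-bQ)$, so that $\Ent(F,P_1+bQ \mid Y) \le 2g$. The two pairs $(F,P_1+bQ)$ each determine $F$, and together they determine $(P_1,P_2,Q)$. By submodularity of entropy,
\[ \Ent(F \mid Y) \le 4g - \Ent(P_1,P_2,Q \mid Y) = 4g-(3g-2\eta) = g+2\eta. \]
Therefore
\begin{equation}\label{eq:bsg}
\Ent(P_1+\mu P_2 \mid Q,Y) - \Ent(P \mid Q,Y) \le 3\eta \quad\text{for every } \mu \in \F_p^\times.
\end{equation}

For each value $\omega$ of $(Q,Y)$, let $U_\omega$ have the conditional law of $P$. Let $\bU_\omega$ be the ensemble $(\lambda U_\omega \mid \lambda)$, where $\lambda$ is uniform in $\F_p^\times$. By \eqref{eq:bsg}, $\E_\omega\kappa(\bU_\omega) \le 3\eta$. Also
\[ \E_\omega\dist(\bX,\bU_\omega) \le h(\bX_{12}) - \tfrac12h - \tfrac12(h-\sigma) \le 3\sigma. \]
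Markov's inequality provides an $\omega$ with $\kappa(\bU_\omega) \le 9\eta \le \kappa/2$ and $\dist(\bX,\bU_\omega) \le 9\sigma = 198\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Regard $X$ as an ensemble with trivial conditioning, so that $\kappa = \kappa(X) = \Ent(X+X')-\Ent(X)$. Iterating Lemma~\ref{lem:descent} gives ensembles $\bY_i$ with $\kappa(\bY_i) \to 0$ and $\dist(X,\bY_i) = O(\kappa)$.

If $U$ is drawn from the ensemble $\bY_i$, then $\E\dist(U,U) \le 2\kappa(\bY_i)$ by the triangle inequality. By Markov's inequality there are thus random vectors $U_i$ with $\dist(U_i,U_i) \to 0$ and $\dist(X,U_i) = O(\kappa)$. A subsequence of their laws converges, and the limit is uniform on a coset of a subspace $S$. For this subspace we have $\Phi(S) = O(\kappa)$, where
\[ \Phi(S) = \Ent(X \bmod S) + \tfrac12\log|S| - \tfrac12\Ent(X) \]
is the distance from $X$ to the uniform law on $S$.

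The function $\Phi$ is $H$-invariant, and it is submodular because entropy is. By Lemma~\ref{lem:submod}, either $\Phi(0) = \frac12\Ent(X)$ or $\Phi(V) = \frac12(\log|V|-\Ent(X))$ is $O(\kappa)$.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $0<\delta,\theta \le 1/2$, and let $B \subseteq V$ be $\Gamma$-invariant with $|B| \ge |V|^\delta$. For some $k \le (\delta\theta)^{-O(1)}$ there is a $\Gamma$-invariant random vector in $kB$ of deficiency at most $\theta\log|V|$.
\end{corollary}
\begin{proof}
Start with the uniform law on $B$, and apply Proposition~\ref{prop:growth} $O(\log(1/\delta\theta))$ times.
\end{proof}

\section{Subspaces in sumsets}\label{sec:subspaces}

Our first lemma shows that a small deficiency can be confined to a few coordinates.

\begin{lemma}\label{lem:onto}
Let $A \le \Gamma$ be an abelian $p'$-group, and write $V = W_1 \oplus \dots \oplus W_m$ with the $W_i$ irreducible under $A$. Let $M_i$ be the order of the group induced by $A$ on $W_i$. Suppose that $X$ is a $\Gamma$-invariant random vector with support $B$ and deficiency $\Delta$. Then there are a set $J \subseteq \{1,\dots,m\}$ and an integer $k = O(\ell)$ such that
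\[ \sum_{i \in J}\log 2M_i = O(\Delta), \qquad kB + W_J = V, \]
where $W_J = \bigoplus_{i \in J}W_i$. In particular, $[V,h] \subseteq 2kB$ for every $h \in H$ acting trivially on $W_J$.
\end{lemma}
\begin{proof}
Write $X_i$ for the component of $X$ in $W_i$, and put
\[ \Delta_i = \log|W_i| - \Ent(X_i \mid X_1,\dots,X_{i-1}), \]
so that $\sum_i\Delta_i = \Delta$. Let $J = \{i : \Delta_i > c\log 2M_i\}$, where $c$ is a small absolute constant. Then $J$ satisfies the first requirement.

Fix $i \notin J$ and write $M=M_i$. Let $f$ be the density, relative to the uniform measure on $W_i$, of the law of $X_i$ given $X_1,\dots,X_{i-1}$. With probability at least $1/2$, we have
\[ D = \E\,\varphi(f) \le 2c\log 2M, \qquad\text{where } \varphi(x) = x\log x-x+1 \ge 0. \]
Suppose that this holds, and put $\tau = e^2(2M)^{1/4}$. For $x>\tau$ we have $\varphi(x) \ge \frac14x\log 2M$, so the set on which $f>\tau$ has mass $\beta \le 8c$ under this law. For $x \le \tau$ we have $\varphi(x) \ge (x-1)^2/2\tau$. Let $\nu$ be the law conditioned on the event $f \le \tau$. By Parseval's identity, and provided that $c$ is small enough,
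\begin{equation}\label{eq:good}
\sum_{\xi \ne 1}|\hat\nu(\xi)|^2 \le \frac{2\tau D+\beta}{(1-\beta)^2} \le \frac{\sqrt M}{2},
\end{equation}
where $\xi$ runs over the characters of $W_i$. So, after revealing the earlier components and tossing an auxiliary coin, the conditional law of $X_i$ satisfies \eqref{eq:good} with probability at least $1/4$. We then call it \textsl{good}.

Let $Y = \sum_{s=1}^{k'} X^{(s)}a_s$, where the $X^{(s)}$ are copies of $X$, the $a_s$ are uniform in $A$, and all are independent. Thus $Y \in k'B$. Reveal the components before the $i$th and the coins in every copy, and suppose that $u \ge 2$ of the conditional laws are good, say $\nu_1,\dots,\nu_u$. The orbits of $A$ on the non-trivial characters of $W_i$ all have length $M$, so
\[ \E_{a_1,\dots,a_u}\sum_{\xi \ne 1}\prod_{s=1}^u|\hat\nu_s(\xi^{a_s})|^2 \le \frac{\sqrt M}{2}\Big(\frac1{2\sqrt M}\Big)^{u-1} \le 2^{-u}. \]
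Now reveal the $a_s$ as well. By the Cauchy--Schwarz inequality, the conditional law of $Y_i$ is on average within total variation distance $2\cdot2^{-u/2}$ of uniform, since adding the remaining copies cannot increase this distance. The same bound is trivial for $u \le 1$. Its expectation over $u$ is at most $2(0.93)^{k'}$, which is less than $1/4d$ for a suitable $k'=O(\ell)$.

The information revealed determines $Y_1,\dots,Y_{i-1}$. Treating the indices $i \notin J$ in turn, we conclude that $Y \bmod W_J$ is within total variation distance $1/4$ of uniform. Its support is thus more than half of $V/W_J$, and $2k'B+W_J = V$. Take $k=2k'$.

Finally, suppose that $h$ is trivial on $W_J$. If $v \in y+W_J$ with $y \in kB$, then $vh-v = yh-y \in 2kB$.
\end{proof}

The second lemma deals with unipotent groups. Its rank argument is in the spirit of Flanders \cite{Fl}.

\begin{lemma}\label{lem:unipotent}
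Let $U \le H$ be an elementary abelian $p$-group with $[V,U,U,U]=0$, and suppose that $y \in R$ has a $U$-orbit of length $p^r$. Then $kR$ contains a subspace of dimension at least $r/2$ for some $k=O(\ell)$.
\end{lemma}
\begin{proof}
Replacing $U$ by a complement to $U_y$, we may assume that $|U|=p^r$ and $U_y=1$. Define
\[ q(u) = y(u-1) \in 2R, \qquad \beta(u,v) = y(u-1)(v-1) \in 4R. \]
The map $q$ is injective, and $q(uv) = q(u)+q(v)+\beta(u,v)$. By the hypothesis on $U$, the map $\beta$ is bilinear over $\F_p$.

Put $K_0=U$ and $S_0=0$. Given $K_i \le U$ and $S_i \le V$, choose $u_i \in U$ so that $\beta(u_i,\cdot) : K_i \to V/S_i$ has the largest possible matrix rank, say $s_i$. Let $K_{i+1}$ be its kernel, and let $S_{i+1} = S_i+\beta(u_i,K_i)$.

We claim that $s_{i+1} \le s_i/2$. Choose bases in which $\beta(u_i,\cdot)$ has matrix $\operatorname{diag}(I_{s_i},0)$. For any $u \in U$, suppose that the lower right block of the matrix of $\beta(u,\cdot)$ has an invertible $t \times t$ submatrix. Adjoin the first $s_i$ rows and columns to this submatrix, and let $Q$ be its Schur complement in the result. The maps $\beta(u,\cdot)$ and $\beta(uu_i,\cdot)$ have matrix ranks at least $t+\operatorname{rank}Q$ and $t+\operatorname{rank}(Q+I_{s_i})$, respectively. Adding gives $2s_i \ge 2t+s_i$, which proves the claim.

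After at most $\ell$ steps we thus reach $K \le U$ and $S \subseteq O(\ell)R$ with $\beta(U,K) \subseteq S$ and $\dim S = \codim K$. Modulo $S$, the map $q$ is additive on $K$. Hence $q(K)+S$ is a subspace, and its dimension is at least $\max\{\dim K,\dim S\} \ge r/2$.
\end{proof}

\section{Large point stabilisers}\label{sec:main}

We can now prove Theorem~\ref{thm:main}. Since $dR=V$, we may assume that $d$ exceeds any given constant. By Theorem~\ref{thm:small}, we may also assume that
\begin{equation}\label{eq:large}
\eps > c_0\ell^{-2}.
\end{equation}
Call a subspace $S \le V$ \textsl{useful} if $\dim S \ge d\,\ell^{-O(1)}$ and $S \subseteq kR$ for some $k \le \ell^{O(1)}$. In view of Lemma~\ref{lem:translates}, it is enough to find a useful subspace.

Halasi, Liebeck and Mar\'oti \cite[Theorem~1.1]{HLM} prove that every primitive group $G \le \Sym(\Omega)$ satisfies $b(G) \le 2\log|G|/\log|\Omega|+24$. Here this gives $b(G)-1 \le 2\eps+25 \le \ell^3\eps$. Take a base of size $b(G)$ containing $0$. Its other members lie in $R$, and the product of the lengths of their orbits under any subgroup $U \le H$ is at least $|U|$. Hence some $y \in R$ satisfies
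\begin{equation}\label{eq:orbit}
\log|yU| \ge \ell^{-3}\,\frac{\log|U|}{\log|H|}\,\log|V|.
\end{equation}
In particular, $\log|R| \ge \ell^{-3}\log|V|$. Apply Corollary~\ref{cor:growth} with $\theta = \ell^{-27}$, followed by Lemma~\ref{lem:onto}. For any $A$ and $W_i$ as in that lemma, we obtain a set $J$ and an integer $k \le \ell^{O(1)}$ such that
\begin{equation}\label{eq:J}
\sum_{i \in J}\log 2M_i \le \ell^{-26}\log|V|, \qquad [V,h] \subseteq kR \ \text{ for all } h \in C_H(W_J).
\end{equation}
We keep the notation of \S\ref{sec:structure}.

\begin{lemma}\label{lem:smallblocks}
If $\log|V_1| \le \ell^6$, then there is a useful subspace.
\end{lemma}
\begin{proof}
Take $A = \F_p^\times$, and let the $W_i$ be spanned by the vectors of a basis adapted to $V_1 \oplus \dots \oplus V_n$. Since $2M_i \ge p$, we have $|J| \le \ell^{-26}d$. Each basis vector has at most $n|V_1| \le \exp(2\ell^6)$ images under $H$. By \eqref{eq:large}, the group $K = C_H(W_J)$ therefore has order at least $|H|^{1/2}$.

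If $K$ moves exactly $t$ basis vectors, then $|K| \le \exp(2\ell^6t)$, and so $t \ge d\,\ell^{-O(1)}$. By averaging, some $h \in K$ moves at least $t/2$ of them. This element fails to act as the identity on at least $t/2w$ of the $V_i$, whence $\rk h \ge t/4w$. As $w \le 2\ell^6$, the subspace $[V,h]$ is useful.
\end{proof}

\begin{lemma}\label{lem:abelian}
If $H$ has an abelian $p'$-subgroup $A$ with $\log|A| \ge \ell^{-22}\log|H|$, then there is a useful subspace.
\end{lemma}
\begin{proof}
By \eqref{eq:large} and \eqref{eq:J}, the group $K = C_A(W_J)$ has order at least $|A|^{1/2}$. Let $I$ be the set of $i$ such that $K$ acts non-trivially on $W_i$, so that $|K| \le \prod_{i \in I}|W_i|$. For each $i \in I$, at least half of the elements $h \in K$ satisfy $[W_i,h] = W_i$. Some $h \in K$ therefore has $|[V,h]| \ge |K|^{1/2}$, and $[V,h]$ is useful.
\end{proof}

\begin{lemma}\label{lem:largeblocks}
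If $\log|V_1| > \ell^6$, then $H$ has either an abelian $p'$-subgroup as in Lemma~\ref{lem:abelian}, or an elementary abelian $p$-subgroup $U$ with
\[ [V,U,U,U]=0, \qquad \log|U| \ge \ell^{-2}\log|H|. \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prim}(ii), $\log|H:N| = O(n\ell^2) = O(\ell^{-4}\log|V|)$. Thus $|N| \ge |H|^{1/2}$ by \eqref{eq:large}. If $|Z| \ge |H|^{1/4}$ we are done. Otherwise Lemma~\ref{lem:N} gives $\prod_j|T_j| \ge |H|^{1/8}$.

Every $H$-class of components of $N$ has a member acting non-trivially on $V_1$, so there are at most $\ell$ classes. Hence there is a class $E_1,\dots,E_m$, with simple quotient $T$, such that
\begin{equation}\label{eq:class}
m\log|T| \ge \frac{\log|H|}{8\ell}.
\end{equation}
Suppose that $E_1$ has an abelian $p'$-subgroup whose image $\bar A$ in $T$ satisfies $\log|T| = O(\ell^{20}\log|\bar A|)$. Taking one conjugate of it in each $E_j$ then produces a subgroup as in Lemma~\ref{lem:abelian}. Since $p'$-elements of $T$ lift to $p'$-elements of $E_1$, this disposes of the following cases.

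\begin{itemize}
\item $\log|T| = O(\ell^2)$. Here any non-trivial $p'$-element will do. This includes the sporadic groups. It also includes the groups of Lie type in characteristic other than $p$: if such a group has rank $r$ over $\F_q$, then $r\log q = O(\log 2w)$ by the bounds of Landazuri and Seitz \cite{LaS}.
\item $T$ is alternating of degree $e \ge 10$. Choose $u \in \{3,5\}\setminus\{p\}$. The group generated by $\lfloor e/5\rfloor$ disjoint $u$-cycles lifts isomorphically to $E_1$. Its rank is at most $d$, so $\log|T| = O(e\ell)$.
\item $T$ is of Lie type over $\F_q$ in characteristic $p$, and of rank $r \le \ell^{10}$. Then $\log|T| = O(r^2\log q)$, and $T$ has a $p'$-element of order at least $\max\{2,(q-1)/2\}$.
\end{itemize}

We are left with a classical group $T$ over $\F_q$, where $q=p^f$, whose ambient algebraic group has rank $r>\ell^{10}$. Each $E_j$ is a quotient of the corresponding simply connected group, and $|T| \le q^{3r^2}$. Lemma~\ref{lem:N} gives $mw \le d\ell$. Together with \eqref{eq:large} and \eqref{eq:class}, this yields
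\begin{equation}\label{eq:wsmall}
w = O(\ell^4r^2f), \qquad\text{and so}\qquad w \le r^{5/2}f.
\end{equation}

The group $E = E_1\cdots E_m$ is normal in $H$, so it acts completely reducibly on $V \otimes \overline{\F}_p$. Let $M$ be an irreducible constituent of some $V_i \otimes \overline{\F}_p$. By Steinberg's tensor product theorem (see \cite[\S5.4]{KL}), $M$ is a tensor product of, say, $t \ge 1$ Frobenius twists of non-trivial restricted modules for the $E_j$. For each $j$ the twists occupy a subset of $\mathbb Z/f\mathbb Z$, which is translated by Galois conjugation. Hence $M$ has at least $f/t$ distinct Galois conjugates, all of which occur in $V_i \otimes \overline{\F}_p$. By \eqref{eq:wsmall},
\[ r^t \le \dim M \le t\,r^{5/2}. \]
So either $t=1$ and $\dim M \le r^{5/2}$, or $t=2$ and both factors have dimension at most $2r^{3/2}$.

L\"ubeck \cite[Theorem~5.1]{Lu} determines the non-trivial restricted irreducible modules of dimension at most $r^3/8$ for $r>11$. Each is the natural module, its dual, or a composition factor of dimension at least $r^2/2$ of a tensor product of two of these. In both cases, therefore, $M$ is a section of a tensor product of at most two twisted natural or dual modules.

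Let $X$ be the natural module. In the linear case, let $S=S'$ be a subspace of $X$ of dimension $\lfloor(r+1)/2\rfloor$. In the other cases, let $S$ be a maximal totally singular subspace and put $S'=S^\perp$. The elements of the classical group acting trivially on $S'$ and on $X/S$ form an elementary abelian $p$-group of order at least $q^{r^2/5}$. This lifts isomorphically to the simply connected group, and gives a subgroup $U_j \le E_j$ of the same order. It acts quadratically on $X$ and on its dual.

Let $U = U_1\cdots U_m$. A tensor product of two quadratic $U$-modules has a filtration of length $3$ with trivial factors, so $[M,U,U,U]=0$ for every $M$. Complete reducibility gives $[V,U,U,U]=0$. Finally, $Z(E)$ is a $p'$-group, so the product of the $U_j$ is direct and $\log|U| \ge m\log|T|/15$. The required bound follows from \eqref{eq:class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
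By Lemmas~\ref{lem:smallblocks}, \ref{lem:abelian} and~\ref{lem:largeblocks}, either there is a useful subspace or $H$ has a $p$-subgroup $U$ as in Lemma~\ref{lem:largeblocks}. In the latter case, \eqref{eq:orbit} provides $y \in R$ with $\log|yU| \ge \ell^{-5}\log|V|$, and Lemma~\ref{lem:unipotent} again gives a useful subspace. Since $R$ is $H$-invariant, Lemma~\ref{lem:translates} now shows that $kR=V$ for some $k \le \ell^{O(1)}$.
\end{proof}

\begin{remark}
We have not tried to optimise the exponent $C$, and the method cannot give a constant bound as it stands. Logarithmic factors enter through the threshold in Theorem~\ref{thm:small}, and through the covering arguments of Lemmas~\ref{lem:translates} and~\ref{lem:onto}. In \S\ref{sec:main} we used only the vectors of a single base, together with their images under $\Gamma$. A constant bound, if one holds, is likely to require a way of producing new minimum bases from a given one.
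\end{remark}

\end{document}
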